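\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{bigtheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\rL}{\rho_{\mathsf L}}
\newcommand{\rR}{\rho_{\mathsf R}}
\newcommand{\CE}{A^{\mathsf{CE}}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\tRep}{\widetilde{\mathsf{Rep}}}
\DeclareMathOperator{\rep}{rep}
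\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}

\title[Representations and colored ruling polynomials]{Representations and colored ruling polynomials for Legendrian graphs in all gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the finite dimensional representations of the Chekanov--Eliashberg algebra of a (bordered) Legendrian graph over any finite field, in every cyclic grading and with arbitrary graded vector spaces on the edges. The answer is a colored ruling polynomial. This extends the theorem of An, Bae and Su, which covers rank one and the $\ZZ$-grading. When the period of the grading is even and positive, the count must be normalized separately on finitely many sectors, and we show that this cannot be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

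A Legendrian link in the standard contact three-space has two non-classical invariants of different origin. The Chekanov--Eliashberg differential graded algebra (DGA) counts disks \cite{Che}, and the $m$-graded ruling polynomials count decompositions of the front \cite{CP,Fu}. Henry and Rutherford \cite{HR} proved that the number of $\ZZ/m$-graded augmentations over $\FF_q$ is, up to normalization, the ruling polynomial at $z=q^{1/2}-q^{-1/2}$. Su \cite{Su} extended this to tangles. Representations of higher rank are counted by colored ruling polynomials, as shown by Leverson and Rutherford \cite{LR} for $m\neq1$ and by Murray and Rutherford \cite{MR} for $m=1$. These two results assume characteristic $2$ when $m$ is odd, and rotation number zero when $m$ is even.

Legendrian graphs also have a DGA \cite{AB}, to which each vertex contributes infinitely many generators, and they also have rulings \cite{ABK}. An, Bae and Su \cite{ABS} proved the counting formula for bordered Legendrian graphs, in rank one and for the $\ZZ$-grading. Both restrictions matter. If a graph has a vertex of odd valency, for instance a trivalent one, then both sides of their formula vanish. If $m>0$, then infinitely many vertex generators have degree zero and the augmentations no longer form a variety of finite type. For these gradings it was known that an augmentation exists if and only if a ruling exists \cite{ABK}, but no counting formula was available.

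In this article we remove both restrictions. Fix $m\ge0$. Every bordered Legendrian graph has a \emph{standard} front $T$, in which all half-edges leave the vertices to the right. A \emph{coloring} $\bc$ puts a $\ZZ/m$-graded vector space on each edge. The representations of the DGA on these spaces are the inverse limit of varieties $\Rep_N$, obtained by keeping the vertex generators of winding number at most $N$. The graded ranks of certain differentials at the vertices split $\Rep_N$ into finitely many \emph{sectors} $\br$. There is at most one sector unless $m$ is even and positive. Boundary conditions are orbits $O_{\rL}$ and $O_{\rR}$ of differentials on the two borders, and they need not be acyclic.

\begin{bigtheorem*}[Theorems~\ref{thm:invariance} and \ref{thm:count}, Corollary~\ref{cor:gluing}]
Let $T$ be a standard front of a bordered Legendrian graph with a $\ZZ/m$-valued Maslov potential, let $\bc$ be any coloring, and let $\rL,\rR$ be any boundary conditions. For every sector $\br$, every $N\geq0$ and every finite field $\FF_q$,
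\[
\frac{\#\Rep^{\br}_N(T,\bc;\rL,\rR;\FF_q)}{\#O_{\rL}(\FF_q)}
=q^{\nu/2}\,z^{\hat B}\,\langle\rL|R^{\br}(T,\bc;q,z)|\rR\rangle .
\]
Here $R^{\br}$ is the colored ruling polynomial of the sector, $z=q^{1/2}-q^{-1/2}$, the number $2\hat B$ is the sum of the ranks of all half-edges at the vertices, and $\nu$ is the explicit integer \eqref{eq:nu}.

Moreover, dividing by $q^{\nu/2}$ and summing over the sectors gives a Legendrian isotopy invariant, the \emph{representation number}. It does not depend on $N$, and it composes as a matrix under concatenation.
\end{bigtheorem*}

For $m=0$, rank one and acyclic boundary conditions, this is the main theorem of \cite{ABS}; see Remark~\ref{rem:ABS}. For links it needs no assumption on the characteristic or on the rotation number. The formula comes from a decomposition into products of tori and affine spaces, valid over every field (Theorem~\ref{thm:decomposition}).

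The sectors are necessary. Already for $m=2$ and rank one, the total count divided by $q^{\dim}$ is \emph{not} a Legendrian isotopy invariant (Proposition~\ref{prop:sectors}). So the formula of \cite{ABS} does not extend verbatim to periodic gradings.

We add two complements for graphs without borders. Colors with a nonzero differential reduce to their cohomology, so the Main Theorem counts all finite dimensional DG modules (Proposition~\ref{prop:dg}). For $m=1$ and $m=2$ the representation numbers depend only on the smooth ribbon of the graph (Theorem~\ref{thm:topological}). This extends results of \cite{Ru,LR,MR} for links, and is related to recent work of An and Kim \cite{AK} on the uncolored, unweighted, ungraded ruling polynomial.

Several ingredients are borrowed. Cutting the front into elementary pieces and following the Barannikov normal form and the dimension of its orbit is the method of \cite{Su,ABS}, which builds on \cite{HR}. Weighting by half the dimension of a stabilizer is close to the half-densities of Gorsky and Haiden \cite{GH}. Parallel copies and reduced rulings are due to Ng and Rutherford \cite{NR}. We compute only on standard fronts, and we do not treat the categorical refinements studied for links in \cite{NRSS,Mu,GH}.

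\subsection*{Organization}
Section~\ref{sec:prelim} fixes the conventions on fronts and cables. Section~\ref{sec:dga} recalls the DGA and writes its representations in matrix form. Section~\ref{sec:rep} studies the representation varieties of the borders, the elementary pieces and the vertices. In Section~\ref{sec:rulings} we define colored ruling polynomials, prove their invariance and the Main Theorem, and give examples. The two complements are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bordered Legendrian graphs}
We follow the terminology of \cite[\S2]{ABS}, including the numbering (I)--(VI) of the front Reidemeister moves. Move (V) passes a strand across a vertex, and move (VI) carries a half-edge to the other side of its vertex. We write $\ZZ/0=\ZZ$.

Let $T$ be the front of a bordered Legendrian graph with a $\ZZ/m$-valued Maslov potential $\mu$. Thus $\mu$ is locally constant away from cusps and vertices, and it is larger by one on the upper branch of a cusp than on the lower branch. We use no base points. Instead each circle component is given a bivalent vertex, so that every edge is an arc ending at vertices or borders. Then $\mu$ lifts to $\ZZ/M$, where $M=\operatorname{lcm}(2,m)$, and $M=0$ if $m=0$. We fix a lift, which is used only for signs.

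\begin{definition}[Standard fronts]
A front is \emph{standard} if every vertex has all its half-edges on the right, and the crossings, cusps and vertices have distinct $x$-coordinates. A \emph{slice} is a vertical line avoiding these points. The strands on a slice are numbered from top to bottom.
\end{definition}

By move (VI), every bordered Legendrian graph has a standard front. Such a front is a concatenation of \emph{elementary pieces}, each containing one crossing, one cusp or one vertex.

\subsection{Colorings and cables}

\begin{definition}[Colorings and cables]
A \emph{coloring} $\bc$ assigns to each edge $e$ a finite, possibly empty, sequence $(c_1,\dots,c_k)$ in $\ZZ/m$. We regard it as the list of degrees of a basis of a graded vector space $V_e$ of \emph{rank} $k$.

The \emph{cable} $T^\bc$ replaces each edge by $k$ copies, shifted slightly in the $z$-direction and converging to the original vertices. The $i$-th copy from the top has potential $\hat\mu=\mu+c_i$.
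\end{definition}

On a slice of $T$, each strand becomes a \emph{block} of consecutive strands of $T^\bc$. A crossing of ranks $k,k'$ becomes $kk'$ crossings, and a cusp of rank $k$ becomes $k$ cusps and $\binom k2$ crossings. We denote by $n_v$ the valency of $v$ in $T^\bc$, by $n_{v,g}$ the number of its half-edges of potential $g$, and we put $\hat B=\frac12\sum_vn_v$.

A Reidemeister move on $T$ induces a sequence of moves on $T^\bc$. For (I)--(III) this is the usual invariance of parallel copies. For (V) and (VI) one moves the copies one at a time; in case (VI) this creates exactly the $\binom k2$ crossings of the cabled cusp.

\section{Bordered DGAs and their representations}\label{sec:dga}

\subsection{Chekanov--Eliashberg DGAs for standard fronts}
The DGA $\CE(T)$ of \cite{AB,ABS} is an iterated push-out of the DGAs of the elementary pieces \cite[\S3.3]{ABS}. We recall it in this form; see also \cite{Siv,NRSSZ,Su}.

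On every slice there are elements $w_{ab}$, for $a<b$, of degree $\mu(a)-\mu(b)-1$, with
\[
\partial w_{ab}=\sum_{a<a'<b}(-1)^{\mu(a)+\mu(a')}w_{aa'}w_{a'b}.
\]
On the left border they are generators. Each elementary piece adds generators and determines the elements $w'$ on its right, as follows. An element $w'$ not listed is zero if it joins a new strand to an old one, and otherwise equals the corresponding $w$. In (i) and (ii) we take $i<a$ and $j>a+1$.
\begin{enumerate}
\item[(i)] A crossing of strands $a,a+1$ adds a generator $x$ of degree $\mu(a)-\mu(a+1)$. We have $\partial x=w_{a,a+1}$, $w'_{a,a+1}=0$, and
\[
w'_{ia}=w_{i,a+1}+w_{ia}x,\quad w'_{i,a+1}=w_{ia},\quad w'_{aj}=w_{a+1,j},\quad w'_{a+1,j}=w_{aj}-(-1)^{|x|}xw_{a+1,j}.
\]
\item[(ii)] A right cusp of strands $a,a+1$ adds a generator $x$ of degree $1$. We have $\partial x=1+w_{a,a+1}$ and, in the old numbering,
\[
w'_{ij}=w_{ij}+(w_{i,a+1}+w_{ia}x)(w_{aj}+xw_{a+1,j}).
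\]
\item[(iii)] A left cusp creates strands $a,a+1$ with $w'_{a,a+1}=1$.
\item[(iv)] A vertex $v$ creates its half-edges. It adds generators $v^p_{ab}$ of degree $\mu(a)-\mu(b)+2p-1$, where $a,b$ are half-edges, $p\ge0$, and $a<b$ if $p=0$. We have $w'_{ab}=v^0_{ab}$ and
\[
\partial v^p_{ab}=\delta_{p,1}\delta_{a,b}+\sum_{p'+p''=p}\ \sum_{a'}(-1)^{\mu(a)+\mu(a')}v^{p'}_{aa'}v^{p''}_{a'b}.
\]
\end{enumerate}
For a vertex of valency $n$, the generator $v^p_{ab}$ is called $v_{a,pn+b-a}$ in \cite{ABS}. The indexing by the winding number $p$ is that of \cite{EN}.

Each generator runs from an edge to an edge, and all monomials above are composable. So we may regard $\CE(T)$ as a DG category whose objects are the edges. The generators other than the $v^p_{ab}$ with $p>N$ generate a DG subcategory $\CE_N(T)$.

\subsection{Representations}

\begin{definition}[Representations]
A \emph{representation} $\epsilon$ with coloring $\bc$ over a field $\KK$ assigns a $k\times k'$ matrix $\epsilon(x)$ to each generator $x$ from an edge colored $(c_1,\dots,c_k)$ to an edge colored $(c'_1,\dots,c'_{k'})$. We require that $\epsilon(x)_{ij}=0$ unless $|x|=c'_j-c_i$ in $\ZZ/m$, and that $\epsilon\circ\partial=0$.
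\end{definition}

Augmentations are the case where every edge is colored $(0)$. Matrices act on row vectors. A matrix indexed by strands of the cable has \emph{degree $g$} if its $(i,j)$ entry vanishes unless $\hat\mu(i)-\hat\mu(j)=g$. Put
\[
D_{ab}=(-1)^{\mu(a)}\epsilon(w_{ab}),\qquad (D_v^p)_{ab}=(-1)^{\mu(a)}\epsilon(v^p_{ab}).
\]
Substituting in (i)--(iv) gives the following description. In it, $X$ is the matrix whose only nonzero block is $\epsilon(x)$ in position $(a,a+1)$, and $\tilde D=(1-X)D(1+X)$.

\begin{lemma}\label{lem:rules}
A representation amounts to a strictly block upper triangular matrix $D$ of degree $1$ with $D^2=0$ on the left border, together with the following data, which carry $D$ from the left of each piece to a matrix $D'$ on its right.
\begin{enumerate}
\item[(i)] At a crossing, $D_{a,a+1}=0$ is required and $X$ is arbitrary of degree $0$. The matrix $D'$ is $\tilde D$ with blocks $a$ and $a+1$ exchanged.
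\item[(ii)] At a right cusp, $Q\coloneqq D_{a,a+1}=-(-1)^{\mu(a)}I$ is required and $X$ is arbitrary of degree $0$. We have $D'_{ij}=\tilde D_{ij}-\tilde D_{i,a+1}Q^{-1}\tilde D_{aj}$.
\item[(iii)] At a left cusp, $D'$ is the direct sum of $D$ and $\left(\begin{smallmatrix}0&\pm I\\0&0\end{smallmatrix}\right)$, the sign being $(-1)^{\mu(a)}$.
\item[(iv)] At a vertex, $D'$ is the direct sum of $D$ and $D^0_v$. Here $D^p_v$ has degree $1-2p$, the matrix $D_v^0$ is strictly block upper triangular, and
\begin{equation}\label{eq:vertex}
\Big(\sum_{p\ge0}D_v^pt^p\Big)^2=-t.
\end{equation}
\end{enumerate}
\end{lemma}

We write $\Rep_N(T,\bc)$ for the variety of representations of $\CE_N(T)$, where \eqref{eq:vertex} is imposed modulo $t^{N+1}$. For $N\geq1$ this forces each $D^0_v$ to be acyclic, and for $N=0$ we add acyclicity as a condition. The representations of $\CE(T)$ form the inverse limit of the $\Rep_N(T,\bc)$.

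\section{Representation varieties}\label{sec:rep}

\subsection{Representation varieties for border DGAs}
Consider strands $1,\dots,n$ with potentials $\hat\mu$. A \emph{Morse complex} is a strictly upper triangular matrix $D$ of degree $1$ with $D^2=0$. The group $B$ of invertible upper triangular matrices of degree $0$ acts on Morse complexes by $D\mapsto b^{-1}Db$.

A \emph{chord} of an involution $\rho$ of the strands is a pair $(i,\rho(i))$ with $i<\rho(i)$. We call $i$ its upper end and $\rho(i)$ its lower end. The involution is \emph{graded} if $\hat\mu(i)=\hat\mu(\rho(i))+1$ for each chord. All involutions below are graded. Let $D_\rho$ be the sum of the matrix units $E_{i,\rho(i)}$ over the chords, and let $O_\rho$ be its orbit.

\begin{lemma}[{\cite{Bar}, \cite[Lemma~4.5]{Su}}]
Over any field, each Morse complex is $B$-conjugate to $D_\rho$ for exactly one $\rho$. It is acyclic if and only if $\rho$ has no fixed points.
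\end{lemma}

If $J$ is an interval of strands, then $b$ acts on the principal submatrix $D_{JJ}$ through $b_{JJ}$. Hence
\begin{equation}\label{eq:rank}
\operatorname{rank}D_{JJ}=\#\{\text{chords of $\rho$ inside $J$}\}\qquad\text{for }D\in O_\rho .
\end{equation}
We call $\rho$ \emph{reduced} if no chord lies inside a block. By \eqref{eq:rank}, the matrices $D$ of Lemma~\ref{lem:rules} on a slice lie in the orbits of reduced involutions, and every matrix in such an orbit is strictly block upper triangular.

\begin{definition}[Indices of an involution]
Let $L$ be the set of lower ends of $\rho$, and $U$ its complement. Put $\bar\rho(i)=\infty$ if $i$ is fixed and $\bar\rho(i)=\rho(i)$ otherwise. Define
\[
\Sigma(\rho)=\{(i,j)\mid i\in U,\ i\le j,\ \hat\mu(i)=\hat\mu(j),\text{ and either $j\in L$ or }\bar\rho(i)\le\bar\rho(j)\},\qquad s(\rho)=\#\Sigma(\rho).
\]
A \emph{matching} is an involution $\phi$ without fixed points. Let $r_g(\phi)$ be the number of its chords whose upper end has potential $g$. Let $\alpha(\phi)$ be the number of pairs of chords $(i,i')$, $(j,j')$ such that
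\[
i<j<j'<i'\text{ and }\hat\mu(i)=\hat\mu(j),\qquad\text{or}\qquad i<i'<j<j'\text{ and }\hat\mu(i')=\hat\mu(j).
\]
Finally put $A(\phi)=\alpha(\phi)+\sum_g\binom{r_g(\phi)}2$.
\end{definition}

The next lemma is a version of \cite[Lemma~5.7]{Su}.

\begin{lemma}\label{lem:orbit}
\begin{enumerate}
\item The algebra $\mathfrak a_\rho$ of upper triangular matrices of degree $0$ commuting with $D_\rho$ has a basis $Y_{ij}$, $(i,j)\in\Sigma(\rho)$. Here $Y_{ij}=E_{ij}+E_{\rho(i),\rho(j)}$ if $j$ is an upper end, and $Y_{ij}=E_{ij}$ otherwise.
\item The orbit map $B\to O_\rho$ has an algebraic section.
\item For a matching $\phi$ we have $O_\phi\cong(\KK^\times)^{n/2}\times\KK^{A(\phi)}$ and $s(\phi)=\dim B-\frac n2-A(\phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A matrix $Y$ commutes with $D_\rho$ if and only if $e_{\rho(i)}Y=e_iYD_\rho$ for upper ends $i$ and $e_iYD_\rho=0$ for fixed $i$. So $Y$ is determined by its rows in $U$. It is upper triangular of degree $0$ exactly when these rows are supported on $\Sigma(\rho)$.

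(2) Let $S=\{b\in B\mid b_{ij}=\delta_{ij}\text{ for }(i,j)\in\Sigma(\rho)\}$. For $b\in B$ and $Y\in\mathfrak a_\rho$, the condition $Yb\in S$ is a linear system for each row $i\in U$ of $Y$. Its matrix is the principal submatrix of $b$ on $\{j\mid(i,j)\in\Sigma(\rho)\}$, which is invertible. So there is a unique solution $Y$, algebraic in $b$, and its diagonal entries are nonzero. Hence multiplication $\mathfrak a_\rho^\times\times S\to B$ is an isomorphism. Since $\mathfrak a_\rho^\times$ is the scheme-theoretic stabilizer of $D_\rho$, we get $S\cong O_\rho$.

(3) The free diagonal entries of $S$ are those in $L$. The other free entries are the $(i,j)$ with $i<j$ and equal potentials such that $i,j\in L$, or $i\in L$ and $j\in U$, or $i,j\in U$ and $\phi(j)<\phi(i)$. There are $\sum_g\binom{r_g}2$ of the first kind and $\alpha(\phi)$ of the other two kinds.
\end{proof}

\begin{lemma}\label{lem:insert}
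Let $\rho'$ be obtained from $\rho$ by inserting an interval of new strands with a matching $\phi$. Let $n^\uparrow_g$ and $n_g^\downarrow$ count the old strands of potential $g$ above and below the interval. Then
\begin{equation}\label{eq:lambda}
s(\rho')=s(\rho)+s(\phi)+\lambda,\qquad \lambda\coloneqq\sum_gr_g(\phi)\big(n^\uparrow_{g-1}+n^\downarrow_g\big).
\end{equation}
\end{lemma}
\begin{proof}
Take a new chord $(j,j')$ with potentials $(g,g-1)$, and an old strand $i\in U$ above it. The pair $(i,j')$ lies in $\Sigma(\rho')$ if and only if $i$ has potential $g-1$. The pair $(i,j)$ lies in $\Sigma(\rho')$ if and only if $\rho(i)$ is a lower end of potential $g-1$ above the interval. Together these give $n^\uparrow_{g-1}$ elements. For an old strand $i$ below, $(j,i)$ lies in $\Sigma(\rho')$ if and only if $i$ has potential $g$.
\end{proof}

\subsection{Representation varieties for crossings and cusps}
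Let $\sigma$ be the transposition of two adjacent strands $l,l+1$, and let $u(x)=1+xE_{l,l+1}$. Suppose that $(l,l+1)$ is not a chord of $\rho$. By \eqref{eq:rank} this means that $D_{l,l+1}=0$ on $O_\rho$. Put $\rho^\sigma=\sigma\rho\sigma$. We say that $\rho$ is \emph{normal} at $l$ if
\[
\bar\rho(l)<l<l+1<\bar\rho(l+1),\qquad \bar\rho(l+1)<\bar\rho(l)<l,\qquad\text{or}\qquad l+1<\bar\rho(l+1)<\bar\rho(l).
\]
Unless both strands are fixed, exactly one of $\rho$ and $\rho^\sigma$ is normal at $l$.

\begin{lemma}[compare \cite{HR,Su}]\label{lem:crossing}
Let $D\in O_\rho$ and $D'=\sigma u(x)^{-1}Du(x)\sigma$, where $x=0$ if $\hat\mu(l)\ne\hat\mu(l+1)$.
\begin{enumerate}
\item If the two potentials differ, or both strands are fixed, then $D'\in O_{\rho^\sigma}$ and $s(\rho^\sigma)=s(\rho)$.
\item If the potentials agree and $\rho$ is normal at $l$, then $s(\rho^\sigma)=s(\rho)+1$. There is a regular function $x_0$ on $O_\rho$ such that $D'\in O_{\rho^\sigma}$ for $x=x_0(D)$ \textup{(a \emph{departure})} and $D'\in O_\rho$ for all other $x$ \textup{(a \emph{switch})}.
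\item In the remaining case \textup{(a \emph{return})}, $s(\rho^\sigma)=s(\rho)-1$ and $D'\in O_{\rho^\sigma}$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing from $\rho$ to $\rho^\sigma$ affects only the one condition in $\Sigma$ that compares $l$ with $l+1$. That condition is relevant only for equal potentials, and in each of the three normal cases it fails for $\rho$ and holds for $\rho^\sigma$. This gives the values of $s$.

Write $D=b^{-1}D_\rho b$ using the section of Lemma~\ref{lem:orbit}. Then $bu(x)=u(y)b'$ with $y=(b_{ll}x+b_{l,l+1})/b_{l+1,l+1}$ and $b'_{l,l+1}=0$. As $\sigma b'\sigma$ is upper triangular, we may assume $D=D_\rho$ and $x=y$. We put $x_0=-b_{l,l+1}/b_{ll}$. If $y=0$, then $D'=D_{\rho^\sigma}$. This settles the case of different potentials.

Suppose the potentials agree and $\rho$ is not normal. Then either $l,l+1\in U$ and $\bar\rho(l)\le\bar\rho(l+1)$, or $l\in U$ and $l+1\in L$, or $l,l+1\in L$ and $\rho(l)<\rho(l+1)$. Take $Y=Y_{l,l+1}$ in the first two cases and $Y=Y_{\rho(l),\rho(l+1)}$ in the third. This is a strictly upper triangular element of $\mathfrak a_\rho$ with $(l,l+1)$ entry $1$. Hence $u(y)=(1+yY)b'$ with $b'_{l,l+1}=0$, and $D'\in O_{\rho^\sigma}$.

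Finally let $\rho$ be normal and $y\ne0$. The identity
\[
\begin{pmatrix}y&1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\y^{-1}&1\end{pmatrix}\begin{pmatrix}y&1\\0&-y^{-1}\end{pmatrix}
\]
shows that $u(y)\sigma\in\sigma u(y^{-1})\sigma B$. So $D'$ is conjugate to $\sigma u(y^{-1})^{-1}D_{\rho^\sigma}u(y^{-1})\sigma$, which lies in $O_\rho$ by the previous paragraph applied to $\rho^\sigma$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let two adjacent intervals $J,J'$ cross each other one strand at a time, with a step as in Lemma~\ref{lem:crossing} at each crossing. Then the submatrices $D_{JJ}$ and $D_{J'J'}$ do not change. If both vanish, the whole sequence of steps is equivalent to rule \textup{(i)} of Lemma~\ref{lem:rules}.
\end{lemma}
\begin{proof}
Let the strands keep their labels. The steps are conjugations by matrices $1+x_{ij}E_{ij}$ with $i\in J$ and $j\in J'$, whose product is $1+X$ with $X=(x_{ij})$. Conjugation by any matrix $1+X$ of this shape preserves $D_{JJ}$, $D_{J'J'}$ and $D_{J'J}=0$, and adds $D_{JJ}X-XD_{J'J'}$ to $D_{JJ'}$. So if the diagonal blocks vanish, $D_{JJ'}$ never changes, and the conditions at the single crossings say together that $D_{JJ'}=0$.
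\end{proof}

Now consider a cusp on an edge colored $(c_1,\dots,c_k)$. Denote the strands of its upper and lower blocks by $i^+$ and $i^-$, and let $\iota$ be the matching with chords $(i^+,i^-)$. Let $B(V)$ be the group of invertible upper triangular matrices of degree $0$ on one block, and put
\[
\gamma=\dim B(V)=\#\{(i,j)\mid i\le j,\ c_i=c_j\},\qquad h=\#\{(i,j)\mid c_j=c_i+1\}.
\]
Then $s(\iota)=\gamma+h$, and the matrix $X$ in rule (ii) ranges over $\KK^h$. The \emph{relaxed} rule (ii) is obtained by requiring only that $Q\in B(V)$.

\begin{lemma}\label{lem:cusp}
Let $D\in O_\rho$ with $\rho$ reduced. The relaxed rule \textup{(ii)} applies to $D$ if and only if $\rho$ contains $\iota$. In that case, for every $X$, the matrix $D'$ lies in the orbit of the involution obtained from $\rho$ by deleting $\iota$.
\end{lemma}
\begin{proof}
We have $Q=b_1^{-1}Q_\rho b_2$, where $b_1,b_2\in B(V)$ and $Q_\rho$ is the corresponding block of $D_\rho$. Since $Q_\rho$ is a partial permutation matrix, $Q\in B(V)$ if and only if $Q_\rho=I$.

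Suppose this holds. As $1+X\in B$, the matrix $\tilde D$ lies in $O_\rho$, and it has the same block $Q$. Choose a homogeneous triangular basis $f_j$ in which $\tilde D$ has matrix $D_\rho$. Replace each $f_{i^+}$ by $e_{i^+}$ and each $f_{i^-}$ by $e_{i^+}\tilde D$. Because $Q\in B(V)$, the new basis is still triangular, and $\tilde D$ still has matrix $D_\rho$.

The replaced vectors span a subcomplex. In the quotient, $e_{i^+}=0$ and each $e_{i^-}$ is a combination of the $e_j$ below the cusp. The induced differential in the basis of the remaining $e_j$ is exactly $D'$. The images of the remaining $f_j$ form a triangular basis that puts $D'$ in the asserted normal form.
\end{proof}

\subsection{Representation varieties for internal DGAs}

\begin{lemma}\label{lem:vertex}
Let $\phi$ be a reduced matching at a vertex $v$. The solutions of \eqref{eq:vertex} modulo $t^{N+1}$ with $D^0_v\in O_\phi$ form a variety isomorphic to $O_\phi\times\KK^{\kappa_v}$, where
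\[
\kappa_v=\sum_{p=1}^N\sum_gr_g(\phi)\,n_{v,g+2p-1}.
\]
\end{lemma}
\begin{proof}
Using the section of Lemma~\ref{lem:orbit}, we may conjugate so that $D^0=D_\phi$. The transpose $H$ of $D_\phi$ has degree $-1$ and satisfies $D^0H+HD^0=1$.

Suppose that $F=\sum_{i<p}D^it^i$ satisfies $F^2+t\equiv-Y t^p$ modulo $t^{p+1}$. The equation for $D^p$ is $D^0D^p+D^pD^0=Y$. Since $F$ commutes with $F^2+t$, the matrix $D^0$ commutes with $Y$. Therefore $HY$ is a solution. The general solution is $HY+Z$, where $Z$ has degree $1-2p$ and anticommutes with $D^0$. The rows of $Z$ at upper ends are arbitrary and determine the other rows. So $Z$ ranges over a fixed vector space of dimension $\sum_gr_g(\phi)n_{v,g+2p-1}$.
\end{proof}

\begin{definition}[Sectors]
A \emph{sector} $\br$ is a finitely supported family of integers $r_{v,g}\ge0$ with $r_{v,g}+r_{v,g+1}=n_{v,g}$ for all vertices $v$ and all $g\in\ZZ/m$. A family of matchings $\phi_v$ lies in the sector given by $r_{v,g}=r_g(\phi_v)$. A representation with $D_v^0\in O_{\phi_v}$ lies in the sector of the $\phi_v$.
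\end{definition}

There are finitely many sectors. The difference of two of them alternates in sign with $g$, so there is at most one unless $m$ is even and positive.

\subsection{Representation varieties with boundary conditions}
\emph{Boundary conditions} are reduced involutions $\rL,\rR$ on the two borders of the cable. We write $\Rep_N^\br(T,\bc;\rL,\rR)$ for the variety of points of $\Rep_N(T,\bc)$ in the sector $\br$ whose matrices on the borders lie in $O_{\rL}$ and $O_{\rR}$. We define $\tRep{}_N^\br(T,\bc;\rL,\rR)$ in the same way, using the relaxed rule (ii). In rank one, this amounts to putting a base point at each right cusp.

\begin{lemma}\label{lem:gauge}
There is an isomorphism
\[
\tRep{}_N^\br(T,\bc;\rL,\rR)\cong\Rep_N^\br(T,\bc;\rL,\rR)\times\prod_{\text{\rm right cusps of }T}B(V).
\]
\end{lemma}
\begin{proof}
Cut $T$ at its vertices and right cusps, and choose $\beta\in B(V_e)$ on each resulting arc of each edge $e$. On each slice these choices form a block diagonal element of $B$. Conjugate all the matrices $D$, $X$ and $D_v^p$ by these elements. This preserves the relaxed rules, the boundary conditions and the sector. At a right cusp it replaces $Q$ by $\beta^{-1}Q\beta'$, where $\beta$ and $\beta'$ belong to the two branches.

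An edge with $j$ right cusps is cut into $j+1$ consecutive arcs. Put $\beta=1$ on the first. There is then exactly one choice on the other arcs that makes every $Q$ equal to $-(-1)^{\mu(a)}I$, and it depends algebraically on the $Q$'s. The resulting representation and the original $Q$'s give the isomorphism.
\end{proof}

\begin{definition}[Representation numbers]
Let $\nu_\times$ be the number of crossings of $T^\bc$ that come from crossings of $T$ and join strands of equal potential. Define
\begin{equation}\label{eq:nu}
\begin{split}
\nu={}&s(\rL)-s(\rR)+\nu_\times+\sum_{\text{left cusps}}(\gamma+h+\lambda)+\sum_{\text{right cusps}}(h+k-3\gamma-\lambda)\\
&+\sum_v\Big(\dim B_v+\sum_g\binom{r_{v,g}}2+\lambda+2\kappa_v\Big).
\end{split}
\end{equation}
The sums run over the cusps and vertices of $T$, and $B_v$ is the group $B$ for the half-edges of $T^\bc$ at $v$. The number $\lambda$ is \eqref{eq:lambda}, taken for $\iota$ at a cusp and for the ranks $r_{v,g}$ at a vertex. Thus $\nu$ depends only on $T,\bc,\rL,\rR,\br$ and $N$. The \emph{representation number} is
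\[
\rep(T,\bc;\rL,\rR;\FF_q)=\sum_\br q^{-\nu/2}\,\frac{\#\Rep^\br_N(T,\bc;\rL,\rR;\FF_q)}{\#O_{\rL}(\FF_q)}.
\]
\end{definition}

\section{Rulings}\label{sec:rulings}

\subsection{Colored rulings for bordered Legendrian graphs}

\begin{definition}[Rulings]
A \emph{ruling} $\brho$ of a standard front assigns a graded involution to each slice, changing only at the singular points and in the following ways.
\begin{enumerate}
\item At a crossing, the two strands do not form a chord. Either $\rho$ becomes $\rho^\sigma$ (a \emph{pass}), or the potentials agree, $\rho$ is normal there, and $\rho$ is unchanged (a \emph{switch}).
\item At a cusp, the chord joining its two branches is inserted or deleted.
\item At a vertex $v$, a matching $\phi_v$ of its half-edges is inserted.
\end{enumerate}
Let $\sw(\brho)$ be the number of switches, and put $\chi(\brho)=\#\{\text{right cusps}\}-\sw(\brho)$ and $\alpha(\brho)=\sum_v\alpha(\phi_v)$. Let $f(\brho)$ be the number of crossings of two fixed strands of equal potential.
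\end{definition}

Without fixed points these are the $m$-graded normal rulings of \cite{ABK}. Fixed points were introduced in \cite{LaR}, and are used for non-acyclic augmentations of tangles in \cite{Su}.

\begin{definition}[Colored ruling polynomials]
A \emph{colored ruling} of $(T,\bc)$ is a ruling of $T^\bc$ that is reduced on every slice of $T$. Put
\[
\langle\rL|R^\br(T,\bc;q,z)|\rR\rangle=\sum_{\brho}q^{\frac{\alpha(\brho)+f(\brho)}2}z^{-\chi(\brho)},\qquad R=\sum_\br R^\br,
\]
where $\brho$ runs over the colored rulings in the sector $\br$ that restrict to $\rL$ and $\rR$ on the borders.
\end{definition}

All weights are local, so the next statement follows from the definition.

\begin{corollary}\label{cor:gluing}
If $T=T^1\cdot T^2$ is a concatenation, then
\[
\langle\rL|R(T,\bc)|\rR\rangle=\sum_{\rho\text{ \rm reduced}}\langle\rL|R(T^1,\bc)|\rho\rangle\,\langle\rho|R(T^2,\bc)|\rR\rangle.
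\]
\end{corollary}

For satellites of knots, the following facts go back to \cite[\S3]{NR}.

\begin{lemma}\label{lem:reduced}
\begin{enumerate}
\item A ruling of $T^\bc$ is a colored ruling if and only if $\rL$, $\rR$ and all $\phi_v$ are reduced.
\item Over a cusp of $T$, a colored ruling passes at all $\binom k2$ crossings. Hence it inserts or deletes the matching $\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{lem:crossing}, any sequence of passes and switches is realized by Morse complexes. So by Lemma~\ref{lem:blocks} and \eqref{eq:rank}, two intervals that cross each other keep their numbers of internal chords. Over a cusp of $T$, the $2k$ strands are matched among themselves, so the two blocks contain equally many chords. Thus the number of chords inside a block is constant along each edge, and it suffices to test it at an end of the edge.

(2) The rules are symmetric under left-right reflection, so consider a left cusp. Its strands start in the order $1^+,1^-,2^+,2^-,\dots$. For $j=2,\dots,k$ in turn, the strand $j^+$ moves up across $(j-1)^-,\dots,1^-$. Suppose the first switch occurs where $j^+$ meets $i^-$. After it, $i^-$ and $j^-$ form a chord, which the later crossings of $j^+$ do not affect. The strands $(j+1)^+,\dots,k^+$ then cross the whole interval $1^-,\dots,j^-$. By the proof of (1), this interval still contains a chord at the end, so the ruling is not reduced.
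\end{proof}

\subsection{Invariance}
We use the invariance of uncolored rulings.

\begin{theorem}[{\cite[Theorem~3.10 and \S5]{ABK}}]\label{thm:ABK}
Let two fronts with $\ZZ/m$-valued Maslov potentials be related by Reidemeister moves, and fix boundary conditions without fixed points. Then their rulings are in a bijection that preserves $\chi$ and the matching of the half-edges at every vertex.
\end{theorem}

In \cite{ABK} the moves are checked for each matching separately, and the theorem is used in this form in \cite[\S5.2]{ABS}. It applies to vertices of all types. In the examples we will meet vertices with all $n$ half-edges on the left. There the rule is the mirror image of (3) above, and the vertex counts as $n/2$ right cusps.

\begin{theorem}[Invariance]\label{thm:invariance}
A Legendrian isotopy between two standard fronts identifies their sectors and preserves $\langle\rL|R^\br(T,\bc;q,z)|\rR\rangle$ at $z=q^{1/2}-q^{-1/2}$. If $\rL$ has no fixed points, it preserves the two-variable polynomial.
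\end{theorem}
\begin{proof}
The number of fixed points is the same on all slices. Assume first that it is zero. The isotopy induces one of the cables. By Lemma~\ref{lem:reduced}(1), the bijection of Theorem~\ref{thm:ABK} preserves colored rulings. It remains to follow $\alpha(\phi_v)$ and the sector.

At a vertex of any type, list the left half-edges from top to bottom and then the right half-edges from top to bottom, and add $1$ to the potentials on the left. A move (VI) either leaves this list unchanged, or applies the following \emph{rotation} or its inverse: the last half-edge becomes the first, and its potential increases by $2$.

Under a rotation, the chord $(j,n)$ with upper potential $g$ becomes a chord from the first strand with upper potential $g+1$. Since $g-1$ is the potential of the last half-edge, the change of $r_g(\phi)$ and $r_{g+1}(\phi)$ does not depend on $\phi$. This identifies the sectors. Now take another chord, with upper potential $g'$.
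\begin{itemize}
\item If it is nested in $(j,n)$, then the two chords become disjoint. The pair counts towards $\alpha$, before and after, exactly when $g'=g$.
\item If it lies above $j$, then it becomes nested in the rotated chord. The pair counts, before and after, exactly when $g'=g+1$.
\item If it is interlaced with $(j,n)$, it stays so, and the pair never counts.
\end{itemize}
Hence $\alpha(\phi_v)$ is preserved.

Now let $\rL$ have fixed points $i_1<\dots<i_t$. Form $T^+$ by adding $t$ horizontal strands of rank one far below $T$, with potentials $\hat\mu(i_j)-1$. Extend $\rL$ to a matching $\rL^+$ by joining $i_j$ to the $j$-th new strand. On every slice, a ruling of the cable of $T^+$ that starts at $\rL^+$ joins each new strand to an old one. Forgetting the new strands turns its involution $\rho^+$ into an involution $\rho$ with $t$ fixed points. Let $\inv(\rho^+)$ be the number of nested pairs of chords that have equal potentials and both end on new strands. Note that $\inv(\rL^+)=0$.

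The steps allowed for $\rho^+$ correspond bijectively to those allowed for $\rho$, with $\inv$ unchanged, except at a crossing counted by $f$. There, if the two chords are interlaced, $\rho^+$ must pass and $\inv$ increases by $1$. If they are nested, it either switches, or passes and $\inv$ decreases by $1$. With the extra weight $q^{\Delta\inv/2}$, the total weight is $q^{1/2}$ in the first case and $z+q^{-1/2}=q^{1/2}$ in the second. Therefore
\[
\langle\rL|R^\br(T,\bc)|\rR\rangle=\sum_{\rR^+}q^{\inv(\rR^+)/2}\langle\rL^+|R^\br(T^+,\bc)|\rR^+\rangle,
\]
where $\rR^+$ runs over the extensions of $\rR$. The right side is invariant by the first part.
\end{proof}

\subsection{Representation numbers are colored ruling polynomials}

\begin{theorem}[Ruling decomposition]\label{thm:decomposition}
Over any field, $\tRep{}^\br_N(T,\bc;\rL,\rR)$ is a disjoint union of locally closed subvarieties indexed by the colored rulings $\brho$ in the sector $\br$ with boundary conditions $\rL,\rR$. The subvariety of $\brho$ is isomorphic to the product of $O_{\rL}$ and of one factor from the following table for each crossing of $T^\bc$ over a crossing of $T$, for each cusp of $T$, and for each vertex.
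\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{\rm step}&\text{\rm factor }F&\text{\rm change }\Delta s\text{ \rm of }s&q^{\Delta s/2}\,\#F(\FF_q)\\\hline
\text{\rm different potentials}&\text{\rm point}&0&1\\
\text{\rm departure}&\text{\rm point}&1&q^{1/2}\\
\text{\rm switch}&\KK^\times&0&q^{1/2}z\\
\text{\rm return}&\KK&-1&q^{1/2}\\
\text{\rm counted by }f&\KK&0&q\\
\text{\rm left cusp}&\text{\rm point}&\gamma+h+\lambda&q^{(\gamma+h+\lambda)/2}\\
\text{\rm right cusp}&\KK^h&-(\gamma+h+\lambda)&q^{(h-\gamma-\lambda)/2}\\
\text{\rm vertex}&(\KK^\times)^{n_v/2}\times\KK^{A+\kappa_v}&\dim B_v-\frac{n_v}2-A+\lambda&z^{n_v/2}q^{(A+\dim B_v+\lambda+2\kappa_v)/2}
\end{array}
\]
Here $A=A(\phi_v)$ and $z=q^{1/2}-q^{-1/2}$.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:blocks} to replace each crossing of $T$ by the crossings of the cable above it. A point of $\tRep{}^\br_N$ then gives a sequence of Morse complexes, and hence a sequence of involutions. By Lemmas~\ref{lem:crossing} and \ref{lem:cusp}, these change by passes and switches at the crossings, by insertion or deletion of $\iota$ at the cusps, and by insertion of a reduced matching at the vertices. By Lemma~\ref{lem:reduced}(2), such sequences are exactly the colored rulings. The points with a given sequence form a locally closed subvariety.

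We build this subvariety from left to right, starting with $O_{\rL}$. At a crossing, Lemma~\ref{lem:crossing} gives the factor and $\Delta s$; for a switch the coordinate on $\KK^\times$ is $x-x_0(D)$. At a left cusp there is no choice. At a right cusp, Lemma~\ref{lem:cusp} shows that the condition on $Q$ holds automatically and that $X$ is free. At a vertex the new data are independent of the earlier data, and are described by Lemmas~\ref{lem:vertex} and \ref{lem:orbit}(3). In the last three cases $\Delta s$ is given by Lemma~\ref{lem:insert}, with $s(\iota)=\gamma+h$ and $s(\phi_v)=\dim B_v-n_v/2-A$. The last column follows from $q-1=q^{1/2}z$.
\end{proof}

\begin{theorem}\label{thm:count}
With $z=q^{1/2}-q^{-1/2}$, we have
\[
\frac{\#\Rep^{\br}_N(T,\bc;\rL,\rR;\FF_q)}{\#O_{\rL}(\FF_q)}
=q^{\nu/2}z^{\hat B}\langle\rL|R^{\br}(T,\bc;q,z)|\rR\rangle .
\]
Consequently $\rep(T,\bc;\rL,\rR;\FF_q)=z^{\hat B}\langle\rL|R(T,\bc;q,z)|\rR\rangle$.
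\end{theorem}
\begin{proof}
Fix $\brho$ and multiply the entries of the last column of the table over all steps. The changes $\Delta s$ add up to $s(\rR)-s(\rL)$. So the number of points of the subvariety of $\brho$, divided by $\#O_{\rL}(\FF_q)$, is this product times $q^{(s(\rL)-s(\rR))/2}$.

By Lemma~\ref{lem:gauge} we must also divide by $\#B(V)=z^kq^{\gamma-k/2}$ for each right cusp of $T$. Such a cusp then contributes $z^{-k}q^{(h+k-3\gamma-\lambda)/2}$, and the numbers $k$ add up to the number of right cusps of $T^\bc$. The crossings together contribute $q^{(\nu_\times+f(\brho))/2}z^{\sw(\brho)}$. At the vertices we substitute $A=\alpha(\phi_v)+\sum_g\binom{r_{v,g}}2$. By \eqref{eq:nu}, the total contribution of $\brho$ is
\[
q^{\nu/2}z^{\hat B}\,q^{\frac{\alpha(\brho)+f(\brho)}2}z^{-\chi(\brho)}.
\]
Summing over $\brho$ proves the first formula, and summing over $\br$ proves the second.
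\end{proof}

Together with Theorem~\ref{thm:invariance}, Corollary~\ref{cor:gluing} and the additivity of $\hat B$, this proves the Main Theorem. Within one sector we can also normalize by dimension, without reference to $\nu$.

\begin{corollary}\label{cor:dim}
Over any field, $\CE(T)$ has a representation with given coloring, sector and boundary conditions if and only if there is such a colored ruling. In that case, put $W=\Rep^\br_N(T,\bc;\rL,\rR)$ and $d=\max\deg_z\langle\rL|R^\br(T,\bc;z^2,z)|\rR\rangle$. Then
\[
q^{\dim O_{\rL}-\dim W}\,\frac{\#W(\FF_q)}{\#O_{\rL}(\FF_q)}=q^{-\frac{d+\hat B}2}z^{\hat B}\langle\rL|R^\br(T,\bc;q,z)|\rR\rangle.
\]
\end{corollary}
\begin{proof}
Each subvariety in Theorem~\ref{thm:decomposition} has points over every field. By Lemma~\ref{lem:gauge} and the proof of Lemma~\ref{lem:vertex}, such a point gives a point of $\Rep_N$ that extends to all higher $N$. The decomposition also shows that $\dim W$ is the degree in $q$ of the number of points. Since $R^\br$ has non-negative coefficients, Theorem~\ref{thm:count} gives $\dim W-\dim O_{\rL}=(\nu+\hat B+d)/2$.
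\end{proof}

\begin{remark}\label{rem:ABS}
Let $m=0$, color every edge by $(0)$, and take $N$ large. Then $\Rep_N$ is the augmentation variety. The vertex weight of \cite{ABS} is
\[
A(\phi_v)+\kappa_v=\alpha(\phi_v)+\sum_g\binom{r_{v,g}}2+\sum_{g<g'}r_{v,g}r_{v,g'}=\alpha(\phi_v)+\binom{n_v/2}2 .
\]
So their ruling polynomial is $R$ times a fixed power of $q^{1/2}$, which cancels in Corollary~\ref{cor:dim}. They fix a point of $O_{\rL}$ where we divide by $\#O_{\rL}$. A base point on a circle plays the role of our bivalent vertex, and each further base point multiplies the count by $q-1$ and adds $1$ to $\hat B$. With these translations, Corollary~\ref{cor:dim} is their formula.
\end{remark}

\subsection{Examples}
Let $\Theta_n$ be the front with a left vertex $v$ and a right vertex joined by $n$ parallel edges. A ruling of $\Theta_n$ is a matching at $v$, and it has the same matching at the other vertex. By Theorem~\ref{thm:ABK} and the rotation invariance of $\alpha$, we may compute $R$ on this front.

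\begin{example}[A trivalent graph]
Take $m=0$ and $\Theta_3$ with potentials $(1,1,0)$. Color the edges in degree $0$ with ranks $k,k'$ and $n=k+k'$. Colored rulings correspond to permutations $\pi\in S_n$, and $\alpha$ equals the length $\ell(\pi)$ at each vertex. As $\hat B=2n$,
\[
\rep(\Theta_3,\bc;\FF_q)=z^{n}\sum_{\pi\in S_n}q^{\ell(\pi)}=q^{-n^2/2}\,\#GL_n(\FF_q).
\]
This graph has no augmentations.
\end{example}

\begin{example}[A Hopf link]
Take $m=0$ and two bivalent vertices, one above the other, with potentials $(1,0)$ and $(0,-1)$. Let the two middle strands cross twice, and close with two right cusps. Color the upper component $(0,0)$ and the lower one $(0)$.

By Lemma~\ref{lem:rules}, a point of $\Rep_0$ is a column $X$ and a row $X'$ of length two with $1+X'X\neq0$. There are $q^4-q^3+q$ of these. On the other side, there are four colored rulings, and $R=z^{-3}(1+2z^2+q^{1/2}z^3)$. We have $\hat B=3$ and $\nu=4+(7+2)-(7+2)=4$. Indeed $q^2(1+2z^2+q^{1/2}z^3)=q^4-q^3+q$.
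\end{example}

\begin{proposition}\label{prop:sectors}
Let $m=2$ and color every edge by $(0)$. There are Legendrian isotopic standard fronts $T',T''$ without borders such that, for every $N$ and $q$, the ratio $\#\Rep_N(T'';\FF_q)/\#\Rep_N(T';\FF_q)$ is not an integer power of $q$.
\end{proposition}
\begin{proof}
Give $\Theta_4$ the potentials $(1,0,1,0)$. It has two rulings, with $\phi_v=(12)(34)$ and $\phi_v=(14)(23)$, for which $r_{v,0}=0$ and $r_{v,0}=1$. Make it standard by moves near the right vertex. Add a small unknot to the left of $v$, with potentials $1$ and $0$ and a bivalent vertex at its left end, and call the result $T'$. Obtain $T''$ by moving $v$ inside the unknot with move (V).

Both fronts have exactly two nonempty sectors. Let $P_0,P_1>0$ be their numbers of points for $T'$. The term $\lambda$ at $v$ is $0$ for $T'$ and $2r_{v,0}$ for $T''$. Every other term of \eqref{eq:nu} changes by an amount independent of the sector. By Theorems~\ref{thm:invariance} and \ref{thm:count}, the total count for $T''$ is $q^j(P_0+qP_1)$ for some $j$, and $j$ is an integer because $q^j$ is rational for every $q$. But $(P_0+qP_1)/(P_0+P_1)$ lies strictly between $1$ and $q$.
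\end{proof}

\appendix
\section{Complementary results on representations}\label{app}
In this appendix $T$ has no borders.

\subsection{Colors with a differential}
Give each $V_e$ a differential $\delta$, that is, a square-zero matrix of degree $1$. A \emph{DG representation} is defined as before, with the condition
\[
\epsilon(\partial x)=\delta\,\epsilon(x)-(-1)^{|x|}\epsilon(x)\,\delta .
\]
The proof of the next statement is a standard lifting argument.

\begin{proposition}\label{prop:dg}
Let $N\ge1$. The number of DG representations of $\CE_N(T)$ on the complexes $(V_e,\delta)$ over $\FF_q$ is $q^\omega$ times the number of representations on their cohomologies $H_e$. The integer $\omega$ depends only on $T$, $N$ and the graded dimensions of the $V_e$ and $H_e$.
\end{proposition}
\begin{proof}
Let $\mathcal E(V)$ be the $\ZZ/M$-graded DG category whose objects are the edges and whose morphisms of degree $j$ are the matrices allowed for a generator of degree $j$. Its differential is $Y\mapsto\delta Y-(-1)^jY\delta$. DG representations are the DG functors $\CE_N(T)\to\mathcal E(V)$ that are the identity on objects.

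Let $\mathcal P\to\mathcal E$ be a surjection of such categories with acyclic kernel $K$. Order the finitely many generators of $\CE_N(T)$ so that each $\partial x$ involves only earlier generators, and lift a functor to $\mathcal P$ one generator at a time. The obstruction to lifting $x$ is a cycle of $K$, hence a boundary. The lifts of $x$ form a torsor under the cycles of $K$ of degree $|x|$ between the relevant objects. So every functor has the same number of lifts, a power of $q$.

Now choose quasi-isomorphisms $H_e\to V_e$, and let $C_e=H_e[1]\oplus V_e$ be their cones. Let $\mathcal P\subset\mathcal E(C)$ consist of the matrices that preserve the subcomplexes $V_e$. The two diagonal blocks give surjections $\mathcal P\to\mathcal E(H)$ and $\mathcal P\to\mathcal E(V)$. Their kernels $\Hom(C,V)$ and $\Hom(H[1],C)$ are acyclic because each $C_e$ is contractible. Apply the previous paragraph to both.
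\end{proof}

\subsection{Topological invariance for $m=1$ and $m=2$}
The \emph{ribbon} of a Legendrian graph is a thin oriented surface that contains the graph as its core and is tangent to the contact planes along it. For $m=2$, orient each edge so that $\mu$ is even where the edge points to the right.

\begin{theorem}\label{thm:topological}
Let $m\in\{1,2\}$. Then $R(T,\bc;q,z)$ and the representation numbers depend only on the smooth isotopy class of the ribbon with its colored core, and for $m=2$ on the orientations of the edges.
\end{theorem}
\begin{proof}
We first replace vertices by tangles, using the unitriangularity argument of \cite[Theorem~1.3(a)]{AK}. Let $\operatorname{cr}(\phi)$ be the number of interlaced pairs of chords of a matching $\phi$. There is a front $F_\phi$ made of left cusps and $\operatorname{cr}(\phi)$ crossings whose ruling without switches ends at $\phi$. To construct it inductively, take a shortest chord. If its ends are adjacent, it comes from a left cusp. Otherwise its upper end and the next strand belong to interlaced chords, and exchanging them lowers $\operatorname{cr}$ by one.

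A pass changes $\operatorname{cr}$ by $\pm1$ and a switch does not change it. So every other ruling of $F_\phi$ ends at some $\psi$ with $\operatorname{cr}(\psi)<\operatorname{cr}(\phi)$. The matrix that counts rulings of $F_\phi$ ending at $\psi$, with weight $z^{\sw}$, is therefore unitriangular over $\ZZ[z]$. Invert it and use Lemma~\ref{lem:reduced}(1). This expresses $R(T,\bc)$ as a linear combination of the $m$-graded ruling polynomials of the links obtained from $T^\bc$ by replacing each vertex by some $F_\psi$. The coefficients depend only on the ordered blocks and potentials at the vertices.

Now suppose that $T$ and $T'$ have isotopic ribbons, with the same colors and, for $m=2$, the same orientations. By move (VI) and Theorem~\ref{thm:invariance}, we may assume that the isotopy matches the top half-edges at corresponding vertices. Then the two linear combinations have the same coefficients. Corresponding links arise by inserting the same patterns into the bands and vertex disks of the two ribbons, and their contact framings are induced by the ribbons. So they are isotopic as framed links, with orientations if $m=2$.

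By Rutherford's theorem \cite{Ru}, the $1$-graded (respectively $2$-graded) ruling polynomial of a Legendrian link is the coefficient of $a^{-tb-1}$ in its Kauffman (respectively HOMFLY-PT) polynomial. It thus depends only on the framed (respectively oriented framed) link type. Hence $R(T,\bc)=R(T',\bc)$, and Theorem~\ref{thm:count} gives the statement for representation numbers.
\end{proof}

\begin{thebibliography}{NRSSZ}

\bibitem[AB]{AB} B.~H. An and Y. Bae, \emph{A Chekanov--Eliashberg algebra for Legendrian graphs}, J. Topol. 13 (2020), 777--869.

\bibitem[ABK]{ABK} B.~H. An, Y. Bae and T. K\'alm\'an, \emph{Ruling invariants for Legendrian graphs}, J. Symplectic Geom. 20 (2022); arXiv:1911.08668.

\bibitem[ABS]{ABS} B.~H. An, Y. Bae and T. Su, \emph{Augmentations and ruling polynomials for Legendrian graphs}, Algebr. Geom. Topol. 22 (2022), 2079--2185. Section numbers refer to the November 2019 version, arXiv:1911.11563.

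\bibitem[AK]{AK} B.~H. An and H. Kim, \emph{Ruling polynomials and Kauffman invariants of even-valent rigid-vertex spatial graphs}, arXiv:2612.23788.

\bibitem[Bar]{Bar} S.~A. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.

\bibitem[Che]{Che} Yu. Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. 150 (2002), 441--483.

\bibitem[CP]{CP} Yu. Chekanov and P. Pushkar', \emph{Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys 60 (2005), 95--149.

\bibitem[EN]{EN} T. Ekholm and L. Ng, \emph{Legendrian contact homology in the boundary of a subcritical Weinstein 4-manifold}, J. Differential Geom. 101 (2015), 67--157.

\bibitem[Fu]{Fu} D. Fuchs, \emph{Chekanov--Eliashberg invariant of Legendrian knots: existence of augmentations}, J. Geom. Phys. 47 (2003), 43--65.

\bibitem[GH]{GH} M. Gorsky and F. Haiden, \emph{Counting in Calabi--Yau categories, with applications to Hall algebras and knot polynomials}, arXiv:2409.10154.

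\bibitem[HR]{HR} M.~B. Henry and D. Rutherford, \emph{Ruling polynomials and augmentations over finite fields}, J. Topol. 8 (2015), 1--37.

\bibitem[LaR]{LaR} M. Lavrov and D. Rutherford, \emph{Generalized normal rulings and invariants of Legendrian solid torus links}, Pacific J. Math. 258 (2012), 393--420.

\bibitem[LR]{LR} C. Leverson and D. Rutherford, \emph{Satellite ruling polynomials, DGA representations, and the colored HOMFLY-PT polynomial}, Quantum Topol. 11 (2020), 55--118.

\bibitem[Mu]{Mu} J. Murray, \emph{The homotopy cardinality of the representation category for a Legendrian knot}, arXiv:2304.03761.

\bibitem[MR]{MR} J. Murray and D. Rutherford, \emph{Legendrian DGA representations and the colored Kauffman polynomial}, SIGMA 16 (2020), 017.

\bibitem[NR]{NR} L. Ng and D. Rutherford, \emph{Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra}, Algebr. Geom. Topol. 13 (2013), 3047--3097.

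\bibitem[NRSS]{NRSS} L. Ng, D. Rutherford, V. Shende and S. Sivek, \emph{The cardinality of the augmentation category of a Legendrian link}, Math. Res. Lett. 24 (2017), 1845--1874.

\bibitem[NRSSZ]{NRSSZ} L. Ng, D. Rutherford, V. Shende, S. Sivek and E. Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. 24 (2020), 2149--2286.

\bibitem[Ru]{Ru} D. Rutherford, \emph{The Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, Int. Math. Res. Not. 2006, Art. ID 78591.

\bibitem[Siv]{Siv} S. Sivek, \emph{A bordered Chekanov--Eliashberg algebra}, J. Topol. 4 (2011), 73--104.

\bibitem[Su]{Su} T. Su, \emph{Ruling polynomials and augmentations for Legendrian tangles}, arXiv:1707.04948.

\end{thebibliography}

\end{document}
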